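\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\claim}[1]{\smallskip\noindent{\bf #1}}

\title{Decomposing handlebody-knots along three parallel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study decompositions of a handlebody-knot along $2$-spheres that meet it in three parallel disks. For every handlebody-knot, the members of a maximal system of such spheres are unique up to free isotopy in the exterior. We give a necessary and sufficient condition for uniqueness up to ambient isotopy, and show that uniqueness up to homeomorphism needs no $\partial$-irreducibility. Uniqueness fails for spheres meeting the handlebody in four or more disks. For one disk, we show that the prime factors of a handlebody-knot are not unique.
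\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
By Schubert's theorem \cite{Schu}, a knot determines its prime factors. For a handlebody in the $3$-sphere there is one such uniqueness question for each number of disks in which the splitting spheres meet the handlebody. The case of one disk goes back to Tsukui \cite{Tsu} and Suzuki \cite{Suz}; uniqueness holds in genus two, and the general case is listed as open in \cite{BPW}. For two parallel disks, Ishii--Kishimoto--Ozawa \cite{IKO} and Koda--Ozawa \cite{KO} prove uniqueness up to annulus moves.

For three parallel disks, Bellettini--Paolini--Wang \cite[Theorem 1.1]{BPW} prove that a maximal system of splitting spheres is unique up to isotopy, provided the handlebody-knot is $2$-indecomposable and its exterior is $\partial$-irreducible. Later work of Ozawa--Wang \cite{OW} on three-disk decompositions concerns essential annuli in genus two. Here we find the form of uniqueness that holds with neither hypothesis, decide exactly when uniqueness up to isotopy holds, and show that the results do not extend to more disks.

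\subsection*{Preliminaries}
The terminology follows \cite{IKO,BPW}. A \emph{handlebody-knot} is a handlebody $V\subset\sphere$, with exterior $E(V):=\overline{\sphere-V}$. A curve in $\partial V$ is \emph{meridional} if it bounds a disk in $V$. An \emph{$n$-decomposing surface} is an incompressible, non-$\partial$-parallel $n$-punctured sphere in $E(V)$ with meridional boundary. If there is none, $V$ is \emph{$n$-indecomposable}. A \emph{$P_n$-surface} is an $n$-decomposing surface whose boundary curves are mutually parallel in $\partial V$; their isotopy class is its \emph{slope}. If there is one, $V$ is \emph{$P_n$-decomposable}.

A \emph{$P_n$-system} is a set of disjoint, pairwise non-parallel $P_n$-surfaces. The size of a $P_n$-system of $V$ is bounded, by the finiteness theorem in \cite{FF}, so every $P_n$-surface belongs to a maximal one.

We add two notions. Surfaces in $E(V)$ are \emph{freely isotopic} if they are isotopic through embeddings that need not be proper. For example, two pairs of pants that agree outside collars of their boundaries are freely isotopic. A \emph{bead} of $V$ is a $2$-decomposing surface one of whose boundary curves has the slope of some $P_3$-surface. A local knot tied next to the three disks gives a bead.

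\subsection*{Main Results}
The first theorem has no hypothesis on $V$.

\begin{theorem}[Theorem \ref{thm:free}]\label{intro:free}
Let $\bP$ be a maximal $P_3$-system of a handlebody-knot. Then every $P_3$-surface is freely isotopic to a member of $\bP$. In particular, all maximal $P_3$-systems represent the same set of free isotopy classes.
\end{theorem}

The word ``freely'' cannot be deleted. The next theorem says exactly when the system is unique up to isotopy.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{intro:criterion}
A $P_3$-decomposable handlebody-knot $V$ has a unique maximal $P_3$-system up to isotopy if and only if $E(V)$ is $\partial$-irreducible and $V$ has no bead. If $E(V)$ is $\partial$-reducible, there are infinitely many isotopy classes of maximal $P_3$-systems.
\end{theorem}

A $2$-indecomposable handlebody-knot has no bead, so this contains \cite[Theorem 1.1]{BPW}. The pieces of the decomposition remain unique when the exterior is $\partial$-reducible.

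\begin{theorem}[Theorem \ref{thm:homeo}]\label{intro:homeo}
If $V$ has no bead, in particular if $V$ is $2$-indecomposable, then any two maximal $P_3$-systems are related by an orientation-preserving self-homeomorphism of $(\sphere,V)$.
\end{theorem}

Section \ref{sec:examples} gives handlebody-knots without beads that violate either hypothesis of \cite{BPW}. We do not determine which handlebody-knots with beads satisfy the conclusion of Theorem \ref{intro:homeo}. Lastly, we treat the remaining numbers of disks.

\begin{theorem}[Theorems \ref{thm:one} and \ref{thm:four}]\label{intro:other}\hfill
\begin{enumerate}
\item There are inequivalent $1$-indecomposable handlebody-knots of genus three that become equivalent after adding trivial genus one summands. Thus prime factorization of handlebody-knots is not unique.
\item For every $n\geq4$ and $g\geq2$, some genus $g$ handlebody-knot has no essential disk, annulus or torus in its exterior and has two $P_n$-surfaces that cannot be homotoped apart. Thus Theorems \ref{intro:free} and \ref{intro:criterion} fail for $P_n$-systems.
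\end{enumerate}
\end{theorem}

In place of the arc counting of \cite{BPW}, we separate slopes with a surgery theorem of Scharlemann \cite{Sch} (Lemma \ref{lm:slopes}). For manifolds without essential annuli or tori, slopes of reducible handle additions are compared by Scharlemann--Wu \cite{SW}, Qiu--Zhang \cite{QZ}, Taylor \cite{Tay} and, recently, Guo \cite{Guo}. No novelty is claimed for Lemma \ref{lm:slopes} in that case. Circles of intersection are then removed by exchanging annuli, as in \cite{IKO,KO}; a homological invariant, the \emph{position}, keeps the three boundary curves parallel. A $\partial$-reducible exterior is handled through a Heegaard splitting, using Casson--Gordon \cite{CG} and Freedman--Scharlemann \cite{FS}. The observation that eyeglass twists move $\partial$-reducing disks is taken from \cite{FS}.

\subsection*{Conventions}
All objects are piecewise linear. Surfaces are proper and meet transversally. An isotopy is proper unless it is called free. Homology has $\mathbb Z_2$ coefficients. We write $|X|$ for the number of components of $X$, and $E(X):=\overline{\sphere-X}$ for a $3$-dimensional $X\subset\sphere$. The unions of the members of systems $\bP,\bQ$ are denoted by $\cP,\cQ$.

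\section{Uniqueness in $\partial$-irreducible regions}\label{sec:regions}
We shall cut $E(V)$ along disks, so we work in a larger class of manifolds. A \emph{region} is a compact $3$-dimensional submanifold $N\subset\sphere$ with $E(N)$ non-empty and connected. Each component of a region is irreducible and has connected boundary. A curve in $\partial N$ is \emph{meridional} if it bounds a disk in $E(N)$. Decomposing surfaces, $P_n$-surfaces and $P_n$-systems of $N$ are defined as for $N=E(V)$. A decomposing surface caps off to a sphere, so it separates. In particular, for odd $n$ the slope of a $P_n$-surface is a separating curve.

\subsection{Slopes}
We use the following case of \cite[Theorem 6.1]{Sch}.

\begin{theorem}[Scharlemann]\label{thm:sch}
Let $M_1$ be a compact orientable $3$-manifold containing a sphere that bounds no rational homology ball. Let $k\subset M_1$ be a knot with irreducible, $\partial$-irreducible exterior. If a non-trivial surgery on $k$ yields a reducible manifold $M_2$, then $k$ is cabled and the surgery slope is that of the cabling annulus. In particular, $M_2$ has a lens space summand.
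\end{theorem}

\begin{lemma}\label{lm:slopes}
Let $P$ be a $P_m$-surface and $Q$ a $P_n$-surface of a $\partial$-irreducible region $N$, with $m,n$ odd. Then their slopes have disjoint representatives.
\end{lemma}
\begin{proof}
We may assume $N$ is connected. Suppose the slopes $c$ of $P$ and $c'$ of $Q$ are in minimal position and intersect. Let $N[c]$ be $N$ with a $2$-handle attached along $c$. It embeds in $\sphere$, and it has two boundary components $F_1,F_2$, both of positive genus. Capping off $P$ gives a sphere that meets the cocore of the handle $m$ times, and so separates $F_1$ from $F_2$. Hence $N[c]$ is reducible.

Let $C$ be the compression body formed by the handle and a collar of $\partial N$, and let $k$ be $c'$ pushed into the collar. An essential arc in a once-punctured surface closes up to an essential loop in the capped surface. So the arcs of $c'-c$ spell a cyclically reduced word of length at least two in $\pi_1C=\pi_1F_1*\pi_1F_2$, and $k$ is conjugate into neither factor. Every essential disk of $C$ cuts it into $F_1\times I$ and $F_2\times I$. Therefore $k$ meets every such disk and lies in no ball, and its exterior in $C$ is irreducible and $\partial$-irreducible. The same holds for its exterior in $N[c]$, which is obtained by gluing on a copy of $N$ along $\partial N$.

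Do surgery on $k$ with the framing given by $\partial N$. Call the result $M_1$ and the dual knot $k'$. The surface $Q$, taken in the inner copy of $N$, extends to a sphere in $M_1$ meeting $k'$ in $n$ points. As $n$ is odd, this sphere is non-separating. By Theorem \ref{thm:sch} applied to $k'$, the manifold $N[c]$ has a lens space summand. This is impossible for a submanifold of $\sphere$.
\end{proof}

\subsection{Positions}
Let $P$ be a $P_3$-surface of a connected region $N$. Its boundary curves $C_1,C_2,C_3$ cut $\partial N$ into consecutive pieces $R_0,R_1,R_2,R_3$, with $C_i=R_{i-1}\cap R_i$. The pieces $R_0,R_3$ have positive genus, and $R_1,R_2$ are annuli. We call the annulus $R_1\cup R_2$ the \emph{span} of $P$. The surface $P$ cuts $N$ into two sides, $X\supset R_0\cup R_2$ and $Y\supset R_1\cup R_3$.

A closed curve in $N-P$ has \emph{position $i$} with respect to $P$ if it lies on the same side as $R_i$ and is homologous in that side to a component of $\partial R_i$. We need the following observation about a $3$-dimensional submanifold $Z\subset\sphere$.
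\begin{equation}\label{eq:nonzero}
\parbox{.85\linewidth}{A non-separating curve in $\partial Z$ that bounds a disk in $E(Z)$ is non-zero in $H_1(Z)$.}
\end{equation}
Otherwise the disk would extend to a $2$-cycle in $\sphere$ meeting some loop in $\partial Z$ exactly once.

\begin{lemma}\label{lm:position}\hfill
\begin{enumerate}
\item A curve has at most one position. An essential curve in $R_i$ that separates $\partial N$ has position $i$.
\item Position is constant along an annulus disjoint from $P$. Where an annulus crosses $P$ in a circle parallel in $P$ to $C_i$, the position changes from $i-1$ to $i$ or from $i$ to $i-1$.
\item If the boundary curves of a pair of pants in $N-P$ all have positions, then up to order these are $(0,0,0)$, $(0,2,2)$, $(1,1,3)$ or $(3,3,3)$.
\item If $Q$ is a $P_3$-surface disjoint from $P$ and their spans meet, then two components of $\partial Q$ lie in the span of $P$.
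\end{enumerate}
\end{lemma}
\begin{proof}
In $H_1(X)$ we have $[C_1]=0$, and $[C_2]=[C_3]\neq0$ by \eqref{eq:nonzero}. Likewise, in $H_1(Y)$ we have $[C_3]=0$ and $[C_1]=[C_2]\neq0$. This gives (i) and (ii). It also gives (iii), since the three boundary classes add up to zero.

If $\partial Q\subset R_0$, then the span of $Q$ lies in $R_0$, because an annulus cannot contain $R_3$. The same holds with $R_0,R_3$ exchanged. So (iv) follows from (iii).
\end{proof}

\subsection{Removing intersections}

\begin{proposition}\label{prop:irreducible}
Let $\bP$ be a maximal $P_3$-system of a $\partial$-irreducible region $N$.
\begin{enumerate}
\item Every $P_3$-surface of $N$ is freely isotopic in $N$ to a member of $\bP$.
\item If no $2$-decomposing surface of $N$ has a boundary curve parallel to a component of $\partial\cP$, then every maximal $P_3$-system of $N$ is isotopic to $\bP$.
\end{enumerate}
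\end{proposition}
\begin{proof}
We may assume $N$ is connected.

(i) By Lemma \ref{lm:slopes}, the given free isotopy class contains $P_3$-surfaces $Q$ with $\partial Q\cap\partial\cP=\emptyset$. Call such a surface \emph{minimal} if it minimizes $|Q\cap\cP|$. Since $\bP$ is maximal, it suffices to show that a minimal $Q$ misses $\cP$. Suppose it does not.

By incompressibility and irreducibility, each circle $\gamma\subset Q\cap\cP$ is essential in both surfaces. So it cuts off annuli $A_Q(\gamma)\subset Q$ and $A_P(\gamma)\subset\cP$, whose other boundary curves we denote by $u(\gamma)\subset\partial Q$ and $v(\gamma)\subset\partial\cP$. In $Q$ and in each member of $\bP$, choose three disjoint boundary collars, the \emph{tails}, that together contain all these circles. The rest of the surface is its \emph{core}. Any pair of pants with the same core as $Q$ is incompressible and freely isotopic to $Q$.

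Move along a tail of $Q$. By Lemma \ref{lm:position}, the position with respect to a member $P$ performs a walk on the path graph with vertices $0,1,2,3$. It takes one step along the edge $\{i-1,i\}$ at each crossing with the tail of $C_i$. The same holds with $P$ and $Q$ exchanged.

\claim{Claim 1: A minimal $Q$ misses every member that has the same slope.}
Otherwise take a circle $\gamma$ outermost in such a member, and replace $A_Q(\gamma)$ by a parallel copy of $A_P(\gamma)$. The result is a $P_3$-surface with the same core and fewer intersections.

\claim{Claim 2: A tail of $Q$ meets a tail of $\cP$ in at most one circle.}
Otherwise the walk along some tail of $\cP$, with respect to $Q$, uses an edge twice. A walk on a tree that repeats an edge takes two consecutive steps along one edge. So two circles on the same tail of $Q$ cobound an annulus in $\cP$ whose interior misses $Q$. Substitute this annulus for the annulus they cobound in $Q$, and push it off $\cP$. This keeps the core and the boundary of $Q$ and lowers $|Q\cap\cP|$.

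In particular, all the walks are monotone.

\claim{Claim 3: For some $\gamma$, neither $A_Q(\gamma)$ nor $A_P(\gamma)$ contains another circle of $Q\cap\cP$.}
Choose $\gamma$ to minimize the number of components of $\partial Q\cup\partial\cP$ that separate $u(\gamma)$ from $v(\gamma)$ in $\partial N$. Let $P$ be the member containing $\gamma$. Suppose $A_Q(\gamma)$ contains another circle $\gamma'$, lying on the member $P'$, and consider the monotone walk along $A_Q(\gamma)$ with respect to $P'$. It starts at the position of $u(\gamma)$ and uses the edge of $v(\gamma')$. If $P'\neq P$, it ends at the position of $\gamma$, which is that of $v(\gamma)$. If $P'=P$, it uses the edge of $v(\gamma')$ before that of $v(\gamma)$.

In both cases $v(\gamma')$ separates $u(\gamma')=u(\gamma)$ from $v(\gamma)$, contrary to the choice of $\gamma$. The annulus $A_P(\gamma)$ is treated like the case $P'=P$, using the walk with respect to $Q$.

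Fix such a $\gamma$ and the member $P$ containing it. By Claim 1, $P$ and $Q$ have different slopes.

\claim{Claim 4: The span of $Q$ misses $\partial\cP$.}
Suppose it contains a boundary curve of a member $P''$. Then $P''$ has the slope of $Q$, so it misses $Q$ by Claim 1. By Lemma \ref{lm:position}(iv), two tails of $Q$ have position $1$ or $2$ with respect to $P''$.

With respect to $P$, the three curves of $\partial Q$ all have position $0$ or all have position $3$. If only one tail of $Q$ met $P$, then by monotonicity exactly one boundary curve of the core of $Q$ would have a different position. This contradicts Lemma \ref{lm:position}(iii). So at least two tails of $Q$ meet $P$.

Since $Q$ has only three tails, some circle of $Q\cap P$ has position $1$ or $2$ with respect to $P''$. This circle is parallel in $P$ to a component of $\partial P$. That component has position $0$ or $3$, because $P$ and $P''$ have different slopes. This contradicts Lemma \ref{lm:position}(ii).

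\claim{Conclusion.}
By Claim 3, $A_Q(\gamma)\cup A_P(\gamma)$ can be pushed off to an annulus $A$ disjoint from $Q\cup\cP$. Its boundary curves $u',v'$ lie next to $u(\gamma),v(\gamma)$. With respect to $Q$, the curve $v'$ has position $0$ or $3$, say $0$. Then so does $u'$. Hence $u(\gamma)$ is the curve $C_1$ of $Q$, and the part $S$ of $\partial N$ between $u'$ and $v'$ misses $\partial Q$. The closed surface $A\cup S$ bounds a submanifold $Z\subset N$ disjoint from $Q$.

Let $\Omega$ be the union of $A$, the span of $Q$, and the thin annulus between $u'$ and $u(\gamma)$. It is an annulus in the boundary of $\overline{N-Z}$, and it misses $\cP$ by Claim 4. Push the three curves of $\partial Q$ across $\Omega$ to just beyond $v'$, by an isotopy of $\overline{N-Z}$ supported near $\Omega$. The result is a $P_3$-surface of $N$ with the same core as $Q$ and the same intersection with $\cP$. So it is minimal. But it meets $P$ and has the slope of $P$, contradicting Claim 1.

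(ii) We argue as in \cite[Lemma 2.5]{BPW}. Let $\bQ$ be another maximal system. By Lemma \ref{lm:slopes}, isotope it so that $\partial\cQ\cap\partial\cP=\emptyset$ and, subject to this, $|\cQ\cap\cP|$ is least. Suppose $\gamma$ is a circle of intersection outermost in $\cP$. Then $A_Q(\gamma)\cup A_P(\gamma)$ is an embedded incompressible annulus with meridional boundary. By hypothesis it is $\partial$-parallel, across a solid torus $U$. The interior of $U$ misses $\cQ$, since it cannot contain an incompressible pair of pants. Pushing $A_Q(\gamma)$ across $U$ lowers $|\cQ\cap\cP|$, a contradiction.

So $\cQ\cap\cP=\emptyset$. By maximality, each member of either system is parallel to exactly one member of the other, and the systems are isotopic.
\end{proof}

\section{Unique decomposition theorems}\label{sec:uniqueness}

\subsection{Compressing the exterior}
For $N=E(V)$ the next lemma is \cite[Lemma 3.5]{BPW}.

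\begin{lemma}\label{lm:disks}
Let $\cP$ be a union of disjoint $P_3$-surfaces of a region $N$. If $\partial N$ is compressible in $N$, then it has a compressing disk disjoint from $\cP$.
\end{lemma}
\begin{proof}
Choose a compressing disk $D$ minimizing $|D\cap\cP|$. By the usual disk exchanges, $D\cap\cP$ has no circles and no arcs inessential in $\cP$, and $\partial D$ forms no bigon with $\partial\cP$. Suppose $D$ meets a component $P$. Then $\partial D$ crosses the span of $P$ in spanning arcs, so it meets each $C_i$ in the same number $m>0$ of points.

An arc of $D\cap P$ with both ends on $C_i$ would force every arc starting on the other two curves to end on $C_i$, giving $m\geq 2m+2$. So every arc joins two different curves. An arc outermost in $D$ therefore cuts off a disk $D'$ that meets $\partial N$ in a spanning arc of $R_1$ or $R_2$, say $R_1$. The frontier in $Y$ of a regular neighborhood of $D'\cup R_1$ is then a disk whose boundary is parallel in $P$ to $C_3$. This contradicts the incompressibility of $P$.
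\end{proof}

Let $\bP$ be a non-empty $P_3$-system of $V$. Cut $E(V)$ repeatedly along disks given by Lemma \ref{lm:disks}, and discard balls, until the boundary is incompressible. The disks miss the spans, because no slope bounds a disk in $E(V)$. Remove an open boundary collar in which $\cP$ is vertical, and call the remaining $\partial$-irreducible region $N$. Then
\[
W:=\overline{E(V)-N}
\]
is a compression body, and $M:=E(N)=V\cup W$ is a Heegaard splitting with Heegaard surface $\partial V$.

The surface $\cP_0:=\cP\cap N$ is a union of $P_3$-surfaces of $N$. Over a neighborhood of their spans, $W$ is a product, in which $\cP\cap W$ consists of vertical annuli. Capping these annuli off in $V$ gives a union $\Delta\subset M$ of disjoint disks with $\partial\Delta=\partial\cP_0$. A family of essential disks in $M$ is called \emph{aligned} if, like $\Delta$, it meets $W$ in vertical annuli and each of its disks meets $V$ in one disk.

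\subsection{Known results}
We use three theorems.
\begin{enumerate}
\item[(B)] Up to isotopy in $E(V)$, the submanifold $N$ does not depend on the disks used to cut $E(V)$ \cite[Theorem 2.1]{Bon}.
\item[(CG)] Let $M'=V'\cup W'$ be a Heegaard splitting of a triad $(M';F,F')$; here the Heegaard surface may have boundary, and $F=\partial_-W'$, $F'=\partial_-V'$. If $M'$ is reducible, some essential sphere meets the Heegaard surface in one circle. If $M'$ contains an essential disk with boundary in $F$, some disk with isotopic boundary in $F$ meets the Heegaard surface in one circle \cite[Lemma 1.1]{CG}.
\item[(FS)] Aligned families that are isotopic in $M$ are related by isotopies through aligned families, eyeglass twists and bubble moves \cite[Theorem 1.6]{FS}.
\end{enumerate}
An isotopy through aligned families extends to an isotopy of $(M,V)$. An eyeglass twist is a self-homeomorphism of $(M,V)$ that fixes $\partial M$. A bubble move requires a sphere, disjoint from the family, that meets $\partial V$ in one circle cutting off a punctured torus. So (FS) has the following consequence when $V$ has genus at least two.
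\begin{enumerate}
\item[(FS$'$)] Suppose two aligned families are isotopic in $M$, and no $P_1$-surface of $V$ is disjoint from the first. Then a self-homeomorphism of $(M,V)$, isotopic to the identity on $\partial M$, carries the first family to the second.
\end{enumerate}

\subsection{Uniqueness of decomposition}

\begin{lemma}\label{lm:extend}
Let $\Delta_1$ be a union of components of $\Delta$, and $d\subset\partial N-\partial\Delta_1$ an essential meridional curve. After an isotopy in $\partial N-\partial\Delta_1$, the curve $d$ and a meridional curve of $V$ cobound an annulus in $W-\Delta_1$.
\end{lemma}
\begin{proof}
Cut $M$ along $\Delta_1$, and let $M'$ be the component containing $d$. The pieces of $V$ and $W$ in $M'$ form a Heegaard splitting of the triad $(M';F,F')$, where $F$ is the part of $\partial N$ in $M'$ and $F'$ consists of copies of the disks $\Delta_1\cap V$. By an innermost circle argument, $d$ bounds a disk in $M'$. If $d$ is essential in $\partial M'$, then (CG) gives the annulus.

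Otherwise $d$ is isotopic in $F$ to a band sum of components of $\partial F$. Choose the bands to miss the feet of the $1$-handles of $W$. The vertical annulus over $d$ then ends in a band sum of meridional curves of $V$, which is meridional.
\end{proof}

\begin{lemma}\label{lm:maximal}
If $\bP$ is maximal, the components of $\cP_0$ form a maximal $P_3$-system of $N$.
\end{lemma}
\begin{proof}
Let $\cR\subset\partial N$ be the union of the spans of these components. It is a disjoint union of annuli.

A parallelism between two $P_3$-surfaces meets the ambient boundary in three annuli, and one of these starts in $R_1$ or $R_2$. So the two spans intersect, and their union contains all three annuli. Consequently, two surfaces that are vertical in $W$ over a neighborhood of $\cR$ are parallel in $E(V)$ if and only if their parts in $N$ are parallel in $N$. In particular, no two components of $\cP_0$ are parallel.

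Let $Q_0$ be a $P_3$-surface of $N$ disjoint from $\cP_0$. Suppose its span misses $\cR$. Apply Lemma \ref{lm:extend} to a component of $\partial Q_0$, with $\Delta_1=\Delta$. Three parallel copies of the resulting annulus extend $Q_0$, after an isotopy, to a $P_3$-surface of $V$ disjoint from $\cP$. Its span misses the spans of all members, so it is parallel to no member. This contradicts maximality.

So the span of $Q_0$ meets a component $R$ of $\cR$. By Lemma \ref{lm:position}(iv), each component that it meets contains two of the three curves of $\partial Q_0$. Hence $R$ is the only one, and we can isotope the third curve into a small neighborhood of $R$ without crossing $\partial\cP_0$. Now $Q_0$ extends vertically to a $P_3$-surface of $V$ disjoint from $\cP$. This surface is parallel to a member of $\bP$, so $Q_0$ is parallel to a component of $\cP_0$.
\end{proof}

\begin{theorem}\label{thm:free}
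If $\bP$ is a maximal $P_3$-system of $V$, every $P_3$-surface $Q$ of $V$ is freely isotopic to a member of $\bP$.
\end{theorem}
\begin{proof}
Compress $E(V)$ in the complement of $Q$ as above. By (B), after isotoping $Q$ we may assume that this yields the same region $N$. Then $Q\cap N$ is a $P_3$-surface of $N$, obtained from $Q$ by removing a collar. By Lemma \ref{lm:maximal} and Proposition \ref{prop:irreducible}(i), it is freely isotopic to a component of $\cP_0$. That component is in turn a member of $\bP$ with a collar removed.
\end{proof}

\begin{theorem}\label{thm:homeo}
Suppose $V$ has no bead, and $\bP,\bQ$ are maximal $P_3$-systems. Then an orientation-preserving self-homeomorphism of $(\sphere,V)$ carries $\cP$ to $\cQ$.
\end{theorem}
\begin{proof}
We may assume that the systems are non-empty and, by (B), that they give the same $N$. Let $\cQ_0$ and $\Delta'$ be the counterparts of $\cP_0$ and $\Delta$ for $\bQ$.

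\claim{Claim 1: No $P_1$-surface of $V$ misses $\Delta$, and $M$ is irreducible.}
Suppose $D$ is a $P_1$-surface missing $\Delta$, and let $c$ be a component of $\partial\cP$. A band sum $d$ of $c$ and $\partial D$ is meridional. The pair of pants in $\partial V$ bounded by $c,d,\partial D$, together with $D$, gives an incompressible annulus in $E(V)$ with boundary $c\cup d$. The part of $\partial V$ between $c$ and $d$ has positive genus, so this annulus is not $\partial$-parallel. It is thus a bead, a contradiction.

If $M$ were reducible, so would be a component of $M$ cut along $\Delta$. The sphere given by (CG) would then meet $W$ in a $P_1$-surface missing $\Delta$.

\claim{Claim 2: $\cP_0$ satisfies the hypothesis of Proposition \ref{prop:irreducible}(ii).}
Suppose $A_0$ is a $2$-decomposing surface of $N$ with one boundary curve equal to the boundary of a component $\Delta_1$ of $\Delta$. Extend $A_0$ at that end by $\Delta_1\cap W$, and at the other end by Lemma \ref{lm:extend}. This gives an incompressible annulus $A\subset E(V)$ with meridional boundary.

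As $A$ is not a bead, it is $\partial$-parallel across a solid torus $U$. The side of $A_0$ in $N$ that lies in $U$ is irreducible and $\pi_1$-injective in $U$. So its fundamental group is generated by the core of $A_0$, and $A_0$ is $\partial$-parallel in $N$, a contradiction.

\smallskip
By Claim 2 and Lemma \ref{lm:maximal}, we can isotope $\cQ$, preserving $N$, so that $\cQ_0=\cP_0$. Then $\partial\Delta=\partial\Delta'$, and since $M$ is irreducible, $\Delta$ and $\Delta'$ are isotopic in $M$. By Claim 1 and (FS$'$), some self-homeomorphism $h$ of $(M,V)$ carries $\Delta$ to $\Delta'$ and is isotopic to the identity on $\partial M$.

The restriction $h|_{\partial M}$ preserves the essential curves $\partial\Delta$, which lie on surfaces of genus at least two. So it is isotopic to the identity through homeomorphisms preserving $\partial\Delta$. After a change in a collar, $h$ fixes $\partial M$ and still carries $\Delta$ to $\Delta'$. Extend it by the identity on $N$. Then $h(\cP)=\cP_0\cup(\Delta'\cap W)=\cQ$.
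\end{proof}

\subsection{The two obstructions}

\begin{lemma}\label{lm:eyeglass}
If $V$ is $P_3$-decomposable and $E(V)$ is $\partial$-reducible, then the $P_3$-surfaces of $V$ have infinitely many slopes.
\end{lemma}
\begin{proof}
Let $P$ be a $P_3$-surface of slope $c$. By Lemma \ref{lm:disks}, some essential curve $b$, say in $R_0$, bounds a disk in $E(V)$. It is not parallel to $c$. Let $a\subset R_3$ be a non-separating meridional curve, and let $e$ be the band sum of $a$ and $b$ along an arc crossing $c$ once. Both arcs of $e-c$ are essential, so the geometric intersection number $i(e,c)$ is $2$.

Consider the product of Dehn twists $f=\tau_e\tau_a^{-1}\tau_b^{-1}$, an eyeglass twist. The curves $e,b$ cobound an annulus in $V$, and $a$ bounds a disk in $V$. Twisting along the annulus and the disk extends $f$ over $V$. Exchanging $a$ and $b$ shows that $f$ extends over $E(V)$. Hence $f^k(P)$ is a $P_3$-surface, of slope $\tau_e^k(c)$. By \cite[Proposition 3.2]{FM}, $i(\tau_e^k(c),c)=4|k|$.
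\end{proof}

\begin{lemma}\label{lm:bead}
If $E(V)$ is $\partial$-irreducible and $V$ has a bead, then $V$ has two $P_3$-surfaces that cannot be isotoped to be disjoint.
\end{lemma}
\begin{proof}
Let $A$ be a bead with $\partial A=c\cup d$, where $c$ has the slope of a $P_3$-surface. Among $P_3$-surfaces with boundary near $c$ and disjoint from $\partial A$, choose $P$ to minimize $|P\cap A|$. If $P\cap A\neq\emptyset$, take the circle nearest to $c$ in $A$. Replacing the annulus it cuts off from $P$ by a copy of the annulus between it and $c$ lowers $|P\cap A|$. So $P\cap A=\emptyset$.

Since $c$ and $c\cup d$ are null-homologous in $\partial V$, the curve $d$ is separating. Let $S\subset\partial V$ be the surface between $c$ and $d$, and $Z\subset E(V)$ the submanifold bounded by $A\cup S$. By \eqref{eq:nonzero}, $3[c]\neq0$ in $H_1(Z)$, so $P$ lies outside $Z$. Number $\partial P$ so that $S\subset R_3$. Isotope $P$ in $\overline{E(V)-Z}$ by pushing its three boundary curves across $A$ to just beyond $d$. The result is a $P_3$-surface $P^+$ of $V$, which agrees with $P$ outside a collar. Suppose $P^+$ is isotopic to a surface $Q$ disjoint from $P$.

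In the universal cover of $E(V)$, let $\mathcal T$ be the tree dual to the preimage of $P$. Fix a lift $\tilde P$, with dual edge $\epsilon$, and let $y$ be the endpoint of $\epsilon$ on the side of $R_1$. The isotopy takes the corresponding lift of $P^+$ to a lift $\tilde Q$ of $Q$, which lies over a single vertex $z$. For $i=1,2$, choose a boundary line $L_i$ of $\tilde P$ over $C_i$, and let $g_i$ generate its stabilizer. Let $L_i'$ be the corresponding $g_i$-invariant boundary line of $\tilde Q$.

Define a path from $y$ to $z$ as follows. Start in the strip over $R_1$ adjacent to $L_i$. In the boundary plane containing this strip, cross the next lines over $C_2$ and $C_3$. Then cross the adjacent lift of $A$ to a second boundary plane. This plane differs from the first because $A$ is essential, and it contains $L_i'$. Finally, run in this plane to $L_i'$, crossing only the lines over $\partial P$ that separate the current point from $L_i'$, each once.

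These last lines are finite in number and lie between two $g_i$-invariant lines, so they are $g_i$-invariant. Thus the whole path crosses pairwise distinct $g_i$-invariant lines. In the universal cover of a pair of pants, a non-trivial deck transformation preserves at most one boundary line. So the lines crossed belong to distinct lifts of $P$, and the path is reduced in $\mathcal T$.

For $i=2$, the first line crossed is $L_2$, so the path starts with $\epsilon$. For $i=1$, it is a $g_1$-invariant line other than $L_1$, so the path does not start with $\epsilon$. We have two different reduced paths from $y$ to $z$ in a tree, a contradiction.
\end{proof}

\begin{theorem}\label{thm:criterion}
A $P_3$-decomposable handlebody-knot $V$ has a unique maximal $P_3$-system up to isotopy if and only if $E(V)$ is $\partial$-irreducible and $V$ has no bead. If $E(V)$ is $\partial$-reducible, there are infinitely many isotopy classes of maximal $P_3$-systems.
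\end{theorem}
\begin{proof}
The two conditions imply uniqueness by Proposition \ref{prop:irreducible}(ii) with $N=E(V)$. Every $P_3$-surface belongs to a maximal system, and systems are finite. So Lemma \ref{lm:eyeglass} gives the last assertion. If the maximal system is unique, any two $P_3$-surfaces can be isotoped to be disjoint, and Lemma \ref{lm:bead} excludes beads.
\end{proof}

\section{Examples and other numbers of disks}\label{sec:examples}
A compact orientable $3$-manifold with boundary is \emph{excellent} if it is not a ball and contains no essential sphere, disk, annulus or torus. We use two results of Myers \cite[Theorem 1.1, Lemma 2.1]{Mye}.
\begin{enumerate}
\item[(M1)] In a compact connected orientable $3$-manifold, a non-empty proper $1$-manifold that meets each boundary sphere at least twice is homotopic, relative to its boundary, to one with excellent exterior.
\item[(M2)] Glue two excellent manifolds along a connected boundary subsurface of negative Euler characteristic, whose boundary curves are essential in both boundaries. The result is excellent.
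\end{enumerate}

\subsection{Handlebody-knots without beads}
Let $G\subset\sphere$ be the exterior of the $(5,7)$-torus knot. By Boileau--Rost--Zieschang \cite{BRZ}, $G$ has two genus two Heegaard splittings, with handlebodies $H_1,H_2$, such that no homeomorphism of $G$ carries $H_1$ to $H_2$.

Choose a ball $B$ disjoint from $G$, a solid torus $U$ inside $B$, and an arc $\beta$ from $\partial G$ to $\partial U$ that crosses $\partial B$ three times. Let $M$ be the union of $G$, $U$ and a regular neighborhood of $\beta$, and put $N:=E(M)$. By (M1) on each side of $\partial B$, and (M2), we may assume that $N$ is excellent and that $N\cap\partial B$ is a $P_3$-surface of $N$.

For $j=1,2$, prolong $\beta$ vertically through the compression body $\overline{G-H_j}$ until it reaches $H_j$, and through $U$ until it reaches the core of $U$. Let $V_j$ be a thin regular neighborhood of the union of $H_j$, this arc, and the core of $U$. It is the handlebody of a genus three Heegaard splitting of $M$. So $E(V_j)$ is $N$ with a $1$-handle attached. In particular $E(V_j)$ is $\partial$-reducible, and $V_j$ is $P_3$-decomposable.

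\begin{lemma}\label{lm:example}
The handlebody-knot $V_j$ is $1$-indecomposable and $2$-indecomposable.
\end{lemma}
\begin{proof}
A $P_1$-surface can be isotoped off $N$. It then gives a sphere in $M$ meeting $\partial V_j$ in one essential circle. Since $M$ is irreducible, the sphere bounds a ball, and $M$ has a Heegaard splitting of genus at most two with a handlebody on one side. But $\pi_1M=\pi_1G*\mathbb Z$ has rank three.

An incompressible, $\partial$-incompressible annulus in $E(V_j)$ could be isotoped off the cocore of the $1$-handle. It would be $\partial$-parallel in $N$, and so $\partial$-compressible in $E(V_j)$. Hence any $2$-decomposing surface is $\partial$-compressible. Its $\partial$-compression is an essential disk bounded by a band sum of two meridional curves, that is, a $P_1$-surface.
\end{proof}

Thus $V_j$ has infinitely many maximal $P_3$-systems up to isotopy, and only one up to homeomorphism.

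\subsubsection*{Example}
Replace $G$ by a solid torus. Then $M$ itself is a $P_3$-decomposable genus two handlebody-knot $V$ with excellent exterior. Tie a local knot in $V$ at a non-separating meridional curve $m$ disjoint from the $P_3$-surface, and call the result $V'$. It is $P_3$-decomposable and $2$-decomposable, and $E(V')$ is $\partial$-irreducible, being the union of $E(V)$ and a non-trivial knot exterior along an annulus $A_m$ with core $m$.

Suppose $V'$ has a bead, and put it in minimal position with $A_m$. There are no arcs of intersection, as $E(V)$ is $\partial$-irreducible. The core of a bead is zero in $H_1(E(V'))$ while $m$ is not, so there are no circles either, and the bead lies in $E(V)$. There it is parallel to a boundary annulus with separating core, which cannot contain $m$. So it is $\partial$-parallel in $E(V')$, a contradiction. By Theorem \ref{thm:criterion}, $V'$ has a unique maximal $P_3$-system.

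\subsection{One disk}

\begin{theorem}\label{thm:one}
No homeomorphism of $\sphere$ carries $V_1$ to $V_2$. However, for some $k$, the boundary connected sums of $V_1$ and of $V_2$ with $k$ trivial genus one handlebody-knots are ambient isotopic.
\end{theorem}
\begin{proof}
By the Reidemeister--Singer theorem, the two Heegaard splittings of $M$ become isotopic after $k$ stabilizations, for some $k$. Each stabilization adds a trivial genus one summand to $V_j$. This proves the second assertion.

Suppose $f(V_1)=V_2$. By (B), we may assume $f(M)=M$. Let $D\subset M$ be a meridian disk of $U$, aligned with both splittings. Since $G$ is irreducible and $\partial$-irreducible, an outermost arc argument shows that $D$ is the only non-separating essential disk of $M$, up to isotopy. So $f(D)$ and $D$ are isotopic, and both are aligned with the splitting given by $V_2$.

By Lemma \ref{lm:example} and (FS$'$), we can compose $f|_M$ with a self-homeomorphism of $(M,V_2)$ to arrange $f(D)=D$. Cutting $M$ along $D$ gives a copy of $G$. Cutting $V_j$ along $D$ and shrinking it away from the boundary gives $H_j$, up to isotopy. Hence a homeomorphism of $G$ carries $H_1$ to $H_2$, a contradiction.
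\end{proof}

\subsection{Four or more disks}

\begin{theorem}\label{thm:four}
For every $n\geq4$ and $g\geq2$, there is a genus $g$ handlebody-knot $V$ with excellent exterior and with $P_n$-surfaces $P,Q$ such that $Q$ cannot be homotoped off $P$.
\end{theorem}
\begin{proof}
Cut $\sphere$ into balls $B_1,\dots,B_4$ along four disks $D_i=B_i\cap B_{i+1}$ with common boundary $z$; indices are taken modulo $4$. Take disjoint handlebodies $U,U'$ whose genera are positive and add up to $g$. Put $U$ in $B_1$, and put $U'$ in $B_1$ if $n$ is even and in $B_3$ if $n$ is odd. Join them by an arc that crosses $D_1,D_2,D_3,D_4,D_1,\dots$ in turn, $2n$ times in all. Let $V$ be the union of $U,U'$ and a regular neighborhood of the arc. By (M1), we may assume each $Z_i:=B_i\cap E(V)$ is excellent.

Each $D_i$ is punctured at least twice. The surfaces $P:=(D_1\cup D_3)\cap E(V)$ and $Q:=(D_2\cup D_4)\cap E(V)$ are $n$-punctured spheres with parallel meridional boundary curves. By (M2), the two sides $X:=Z_4\cup Z_1$ and $Y:=Z_2\cup Z_3$ of $P$ are excellent, and so is $E(V)$. In particular $P$ is incompressible, hence a $P_n$-surface. The same argument applies to $Q$.

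Put $\Gamma_i:=\pi_1(D_i\cap E(V))$, based on $z$; these are non-abelian free groups. The punctured sphere $\partial B_i\cap E(V)$ is incompressible in $Z_i$, so $\Gamma_{i-1}\cap\Gamma_i=\langle z\rangle$ in $\pi_1Z_i$. It follows that reduced words in $\pi_1P=\Gamma_3*_{\langle z\rangle}\Gamma_1$ remain reduced in $\pi_1X=\pi_1Z_4*_{\Gamma_4}\pi_1Z_1$. Hence $\pi_1P\cap\Gamma_4=\langle z\rangle$, and likewise $\pi_1P\cap\Gamma_2=\langle z\rangle$.

Choose $x\in\Gamma_4-\langle z\rangle$ and $y\in\Gamma_2-\langle z\rangle$. Then $xy\in\pi_1Q$ is cyclically reduced of length two in $\pi_1X*_{\pi_1P}\pi_1Y$. So it is conjugate into neither side, and $Q$ cannot be homotoped off $P$.
\end{proof}

\end{document}
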